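# Correlations of long-range ferromagnets in a magnetic field and at low temperature with subexponential couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Ising ferromagnet on $\mathbb Z^d$ with couplings $J_x$ that decay like a power or a stretched exponential. In zero field and above the critical temperature, its two-point function is known to be asymptotic to $\beta\chi^2J_x$, where $\chi$ is the susceptibility. Aoun, Ott and Velenik conjectured that the truncated two-point function obeys the same formula at every temperature in a nonzero field, and at low temperature in zero field. We prove the first statement in every dimension and for every subexponential $J$. Among long-tailed couplings, subexponentiality is also necessary. We prove the second statement, together with its random-cluster version, in every dimension $d\ge2$. Finally, we show that the magnetization induced by a decaying external field is asymptotically a linear combination of that field and the coupling, with neither required to dominate the other.

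**Keywords:** convolution equivalence; decay of correlations; Kesten's bound; long-range Ising model; magnetic field; random-cluster model; subexponentiality

## 1. Introduction

It has been understood since the work of Widom [22] that the correlations of a classical system inherit the slow decay of its interaction. Away from phase transitions, two distant spins should be correlated through a single long bond, each end of which contributes a factor of the susceptibility. Power-law upper bounds on correlations go back to Duneau *et al.* [10] and Gross [15]. Iagolnitzer and Souillard [16] showed that the correlations of a ferromagnet cannot decay faster than its interaction, and Benfatto *et al.* [7] found exact asymptotics for dilute gases.

Concretely, let $J:\mathbb Z^d\to[0,\infty)$ be summable, symmetric and not identically zero, with $J_0=0$. Let $\beta>0$ and $h\ge0$; negative fields are covered by flipping all spins. For a finite box $\Lambda$, denote by $\langle\cdot\rangle_\Lambda$ the expectation over spins $\sigma_v\in\{-1,1\}$, equal to $1$ outside $\Lambda$, with weight
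$$
\exp\Bigl(\beta\sum_{\{u,v\}\cap\Lambda\ne\emptyset}J_{u-v}\sigma_u\sigma_v+h\sum_{v\in\Lambda}\sigma_v\Bigr).\tag{1.1}
$$
Its limit $\langle\cdot\rangle$ as $\Lambda\uparrow\mathbb Z^d$ is the plus state. Write
$$
G(x,y)=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle,\qquad \chi=\sum_xG(0,x),\tag{1.2}
$$
and define $G_\Lambda$ likewise. The prediction above then reads
$$
G(0,x)\sim\beta\chi^2J_x,\qquad |x|\to\infty.\tag{1.3}
$$

For $h=0$ and $\beta<\beta_c$, relation (1.3) was proved by Newman and Spohn [19]. Aoun [4] extended it to subcritical random-cluster models with power-law couplings, and Aoun *et al.* [6] added stretched exponential couplings. The latter authors conjectured that the formula persists in three further situations ([6], Conjecture 3.8 of the arXiv version):

- for the Ising model in a nonzero field, at every $\beta>0$;
- for the Ising model in zero field, at large $\beta$;
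- for the finite clusters of the random-cluster model, at large $\beta$.

The subcritical proofs use the Simon–Lieb inequality or the monotonicity of connection probabilities in the couplings. Neither tool is available for these truncated quantities. Among related results, Ott [20] obtained exact asymptotics in a field for finite-range couplings. At low temperature, the order of decay has been identified by Affonso *et al.* [1] for power-law couplings, and by Aoun and Khettabi [5] for a class of exponentially decaying couplings.

In this paper, we prove the first part of the conjecture in all dimensions and the other two parts in dimensions $d\ge2$. Our plan is taken from the work of Li and Tang [18] on ruin probabilities. They impose convolution equivalence on the mixtures of two competing tails and compute the asymptotics for a finite horizon. To reach the infinite horizon, they dominate all tails by one reference tail and apply a Kesten bound for total mass below one. Here the extent of a cluster plays the role of the horizon. The field, or the surface energy, supplies the discounting. A small total mass is obtained by applying Kesten's bound only to the long bonds, which is why no restriction on $\beta$ or on the strength of the field appears.

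Section 2 states the assumptions and results, Section 3 collects the lemmas, and Section 4 contains the proofs.

## 2. Preliminaries and results

Unless stated otherwise, limits are taken as $|x|\to\infty$, where $|\cdot|$ is the $\ell^1$ norm on $\mathbb Z^d$. Put
$$
B_r=\{y:|y|\le r\},\qquad D_r(x)=B_r\cup(x+B_r).
$$
For a function $f\ge0$, write $\|f\|=\sum_xf(x)$, and let $f^{*m}$ be its $m$-fold convolution, with $f^{*0}=\mathbf 1_{\{0\}}$. The letter $C$ denotes finite constants that may change from line to line but never depend on $x$, $y$ or $\Lambda$.

### 2.1. Assumptions

We use the lattice version of the classes introduced by Chover *et al.* [9].

**Definition 2.1.** Let $U:\mathbb Z^d\to[0,\infty)$ be summable and positive outside a finite set. We call $U$ long-tailed, and write $U\in\mathcal L$, if
$$
U(x+y)\sim U(x)\qquad\text{for every }y.\tag{2.1}
$$
We call $U$ subexponential, and write $U\in\mathcal S$, if in addition
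$$
U*U(x)\sim2\|U\|\,U(x).\tag{2.2}
$$

For $U\in\mathcal L$, the terms with $y\in D_r(x)$ contribute $(2\sum_{B_r}U+o(1))U(x)$ to $\sum_yU(y)U(x-y)$. Hence (2.2) is equivalent to
$$
\lim_{r\to\infty}\limsup_{|x|\to\infty}\frac1{U(x)}\sum_{y\notin D_r(x)}U(y)U(x-y)=0.\tag{2.3}
$$
In particular, changing $U$ at finitely many points does not affect membership of $\mathcal S$.

The couplings in the conjecture are, for $x\neq0$, constant multiples of
$$
\rho(x)^{-\alpha}\quad(\alpha>d)\qquad\text{or}\qquad e^{-c\rho(x)^\gamma}\quad(c>0,\ 0<\gamma<1),\tag{2.4}
$$
where $\rho$ is a norm. Both belong to $\mathcal S$. Indeed, when $\rho(y)\le\rho(x-y)$, the ratio $U(y)U(x-y)/U(x)$ is at most $2^\alpha\rho(y)^{-\alpha}$ in the first case and $e^{-c(1-\gamma)\rho(y)^\gamma}$ in the second. The class $\mathcal S$ itself requires neither monotonicity nor isotropy.

### 2.2. The main results

**Theorem 2.1.** *Let $d\ge1$, $\beta>0$ and $h>0$.*

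(a) *If $J\in\mathcal S$, then relation (1.3) holds.*

(b) *Conversely, if $J\in\mathcal L$ and relation (1.3) holds, then $J\in\mathcal S$.*

For $q\ge1$, let $\phi$ be the free or the wired infinite-volume random-cluster measure on the pairs $e=\{u,v\}\subset\mathbb Z^d$, with cluster weight $q$ and edge weights $e^{\beta J_e}-1$, where $J_e=J_{u-v}$; see Grimmett [14]. Denote by $\mathcal C$ the vertex set of the cluster of $0$, and put
$$
\tau(x)=\phi(x\in\mathcal C,\ |\mathcal C|<\infty),\qquad \chi_{\rm f}=\sum_x\tau(x).
$$

**Theorem 2.2.** *Let $d\ge2$ and $J\in\mathcal S$, and suppose that $J_x>0$ whenever $|x|=1$.*

(a) *There is $\beta_0=\beta_0(d,J)$ such that relation (1.3) holds for $h=0$ and all $\beta\ge\beta_0$.*

(b) *For every $q\ge1$ and all sufficiently large $\beta$,*
$$
\tau(x)\sim\frac\beta q\,\chi_{\rm f}^2\,J_x.\tag{2.5}
$$

Theorem 2.1 covers arbitrarily weak fields at and below the critical temperature. It also covers the whole range $\alpha>d$ in (2.4), including the slowly decaying couplings with $\alpha\le2d$.

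One case of the conjecture remains open, namely zero field with $d=1$ and $1<\alpha\le2$. For the other one-dimensional couplings in (2.4), $\beta_c=\infty$ and the result of [6] applies. We also make no claim for $h=0$ and $\beta_c\le\beta<\beta_0$. In dimension one with $\alpha=2$, Imbrie and Newman [17] showed that (1.3) fails in an intermediate range of temperatures.

### 2.3. An extension

Let $\zeta:\mathbb Z^d\to[0,\infty)$ be summable. A superscript $\zeta$ indicates that the field at each site $v$ is raised to $h+\zeta_v$. Thus
$$
\langle F\rangle^\zeta=\bigl\langle Fe^{\sum_v\zeta_v\sigma_v}\bigr\rangle\big/\bigl\langle e^{\sum_v\zeta_v\sigma_v}\bigr\rangle .
$$
An additional field $\eta$ reaches a remote spin in two ways: through its own tail, and through a long bond from the region where it is large. Following [18], we place the hypothesis on the mixtures of the two tails.

**Assumption 2.1.** The function $\eta\ge0$ is summable and not identically zero, and $pJ+(1-p)\eta\in\mathcal S$ for every $0<p<1$.

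This holds, for example, if $J\in\mathcal S$ and $\eta=o(J)$, if $\eta\in\mathcal S$ and $J=o(\eta)$, or if both are power laws.

**Corollary 2.1.** *Let Assumption 2.1 hold. Suppose either that $h>0$, or that $h=0$, $d\ge2$, $J_x>0$ for $|x|=1$, and $\beta\ge\beta_0$. Then $M=\sum_y(\langle\sigma_y\rangle^\eta-\langle\sigma_y\rangle)$ is positive and finite, and*
$$
\langle\sigma_x\rangle^\eta-\langle\sigma_x\rangle\sim\chi\,\eta_x+\beta\chi M\,J_x.\tag{2.6}
$$

If $\eta$ is supported at the origin, then the left-hand side of (2.6) is a constant multiple of $G(0,x)$, and (2.6) reduces to (1.3).

## 3. Lemmas

In this section, $U$ is a strictly positive function in $\mathcal S$ such that
$$
J\le U\qquad\text{and}\qquad J_{x+y}-J_x=o(U(x))\quad\text{for every }y.\tag{3.1}
$$
If $J\in\mathcal S$, we obtain such a function by raising $J$ at finitely many points. By (2.2), $U*U\le CU$. Put
$$
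T(x,y)=\sum_zU(z)U(x-z)U(y-z).
$$

**Lemma 3.1.**

(a) *For every $\varepsilon>0$, $U(x+y)\le Ce^{\varepsilon|y|}U(x)$. Consequently, $e^{-\varepsilon|\cdot|}\le CU$ and $e^{-\varepsilon|\cdot|}*U\le CU$.*

(b) *As $r\to\infty$, $\sup_xU(x)^{-1}\sum_{y\notin D_r(x)}U(y)U(x-y)\to0$.*

(c) *As $r\to\infty$, $\sup_xU(x)^{-1}\sum_{y\notin D_r(x)}T(x,y)\to0$.*

**Proof.** (a) By (2.1), $|\log U(z)-\log U(z')|\le\varepsilon$ for all but finitely many nearest-neighbour pairs. Sum along a shortest lattice path from $x$ to $x+y$.

(b) The ratio decreases in $r$ and tends to zero for each fixed $x$. Combine this with (2.3).

(c) If $y\notin D_r(x)$ and $z\in D_{r/2}(x)$, then $|y-z|>r/2$. Therefore
$$
\sum_{y\notin D_r(x)}T(x,y)\le U*U(x)\sum_{|w|>r/2}U(w)+\|U\|\sum_{z\notin D_{r/2}(x)}U(z)U(x-z),
$$
and (b) applies. ∎

The next lemma is Kesten's bound in a form that remains useful when $\|f\|<1$. It is the lattice counterpart of Lemma 3.6 of [18]; see also [9] and Finkelshtein and Tkachov [11].

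**Lemma 3.2.** *If $0\le f\le CU$, then for every $\varepsilon>0$ there is a constant $C'$ such that*
$$
f^{*m}*U\le C'(\|f\|+\varepsilon)^mU,\qquad m\ge0.
$$

**Proof.** By Lemma 3.1(b) and (2.1), we can choose $r$ and then $x_0$ so that
$$
\sum_{y:\,|x-y|>r}f(y)U(x-y)\le(\|f\|+\varepsilon/2)U(x),\qquad |x|>x_0.
$$
Let $u_m=f^{*m}*U$ and $a_m=\sup_xu_m(x)/U(x)$, and note that $\|u_m\|=\|f\|^m\|U\|$. For $|x|>x_0$,
$$
u_{m+1}(x)\le a_m(\|f\|+\varepsilon/2)U(x)+\|u_m\|\max_{|w|\le r}f(x-w),
$$
and the maximum is at most $CU(x)$. For $|x|\le x_0$, we have $u_{m+1}(x)\le\|u_{m+1}\|\le C\|f\|^mU(x)$. Hence $a_{m+1}\le(\|f\|+\varepsilon/2)a_m+C\|f\|^m$. Since $a_0=1$, the assertion follows. ∎

We now bound the truncated function by a walk that is killed by the field. The expansion is that of Brydges *et al.* [8], and bounds of the type (c) below appear in Aizenman and Fernández [3]. We give a proof because we need the uniformity in $\ell$.

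A walk is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ of sites of $\Lambda$, with $n=|\gamma|\ge0$ steps. The vector $\ell(\gamma)\in\mathbb N_0^\Lambda$ counts its visits to each site. We write $\gamma\gamma'$ for the walk that follows $\gamma$, takes one step to $\gamma'_0$, and then follows $\gamma'$.

**Lemma 3.3.** *Let $h>0$ and $\theta=\beta\|J\|/(\beta\|J\|+h)$. There are weights $p_\ell(\gamma)\ge0$, indexed by $\ell\in\mathbb N_0^\Lambda$ and invariant under reversal of $\gamma$, with the following properties.*

(a) *If $\gamma$ ends at $u$ and $\gamma'$ starts at $v$, then $p_\ell(\gamma\gamma')=p_\ell(\gamma)\,\beta J_{v-u}\,p_{\ell+\ell(\gamma)}(\gamma')$.*

(b) *For all $\ell$, $u$ and $n\ge0$, $\sum_{\gamma:\,\gamma_0=u,\ |\gamma|\ge n}p_\ell(\gamma)\le\theta^n/h$.*

(c) *$G_\Lambda(u,v)\le\sum_{\gamma:u\to v}p_0(\gamma)$.*

**Proof.** Define measures on $[-1,1]$ by
$$
\mu_0=\tfrac12(\delta_{-1}+\delta_1),\qquad \mu_k(ds)=\frac{(1-s^2)^{k-1}}{2^k(k-1)!}\,ds,\quad k\ge1.
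$$
Integration by parts gives $\int sf(s)\,\mu_k(ds)=\int f'(s)\,\mu_{k+1}(ds)$ for smooth $f$ and all $k\ge0$. The mass of $\mu_k$ is $1/(2k-1)!!\le1/k!$.

Put $h_v=h+\beta\sum_{y\notin\Lambda}J_{v-y}$. For a polynomial $F$, let
$$
Z_\ell[F]=\int F(\sigma)\exp\Bigl(\beta\sum_{\{u,v\}\subset\Lambda}J_{u-v}\sigma_u\sigma_v+\sum_{v\in\Lambda}h_v\sigma_v\Bigr)\prod_{v\in\Lambda}\mu_{\ell_v}(d\sigma_v),
$$
and $\langle F\rangle_\ell=Z_\ell[F]/Z_\ell[1]$. Thus $\langle\cdot\rangle_0=\langle\cdot\rangle_\Lambda$. The weights
$$
p_\ell(\gamma)=\frac{Z_{\ell+\ell(\gamma)}[1]}{Z_\ell[1]}\prod_{i=1}^{|\gamma|}\beta J_{\gamma_i-\gamma_{i-1}}
$$
are invariant under reversal and satisfy (a).

Integrating by parts in $\sigma_u$, we get
$$
Z_\ell[\sigma_uF]=Z_{\ell+\mathbf 1_u}\Bigl[\partial_uF+h_uF+\sum_{v\in\Lambda}\beta J_{v-u}\sigma_vF\Bigr].
$$
We iterate this identity in its last term. A walk with $n$ steps visits some site at least $n/|\Lambda|$ times, so the remainder is $O((\beta\|J\|)^n/\lfloor n/|\Lambda|\rfloor!)$ and tends to zero. Writing $\gamma_*$ for the last site of $\gamma$, we obtain
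$$
\langle\sigma_uF\rangle_\ell=\sum_{\gamma:\,\gamma_0=u}p_\ell(\gamma)\,\langle\partial_{\gamma_*}F+h_{\gamma_*}F\rangle_{\ell+\ell(\gamma)}.\tag{3.2}
$$

Taking $F=1$ gives $\sum_{\gamma_0=u}h_{\gamma_*}p_\ell(\gamma)=\langle\sigma_u\rangle_\ell\le1$. This proves (b) for $n=0$, for every $\ell$ and $u$. Denote the sum in (b) by $s_n$. Cutting a longer walk after its first $n$ steps, and using (a) and the case $n=0$, we find
$$
s_{n+1}\le(s_n-s_{n+1})\,\beta\|J\|/h.
$$
Hence $s_{n+1}\le\theta s_n$, which proves (b).

Given the absolute values $|\sigma_v|\le1$, the signs of the spins under $\langle\cdot\rangle_\ell$ form an Ising ferromagnet with reduced couplings and fields. Griffiths' inequalities therefore give $\langle\sigma_v\rangle_\ell\le\langle\sigma_v\rangle_0$. Taking $\ell=0$ and $F=\sigma_v$ in (3.2), we conclude that
$$
\langle\sigma_u\sigma_v\rangle_0\le\sum_{\gamma:u\to v}p_0(\gamma)+\langle\sigma_u\rangle_0\langle\sigma_v\rangle_0.\qquad∎
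$$

The walk of Lemma 3.3 has memory, so its weights are not dominated by an obvious convolution series of small mass. The following lemma gets around this.

**Lemma 3.4.** *If $h>0$, then $G_\Lambda(0,x)\le CU(x)$.*

**Proof.** Put $a=h^{-1}(1-\sqrt\theta)^{-1}$. Choose $R\ge1$ so large that $f(y)=\beta J_y\mathbf 1_{\{|y|>R\}}$ satisfies $a\|f\|<1$, and put $\varepsilon=|\log\theta|/(2R)$.

Call a walk short if all its steps have length at most $R$. The displacement $z(\gamma)=\gamma_*-\gamma_0$ of a short walk satisfies $e^{\varepsilon|z(\gamma)|}\le\theta^{-|\gamma|/2}$. By Lemma 3.3(b), for every $\ell$,
$$
\sum_{\gamma\ \text{short}}p_\ell(\gamma)e^{\varepsilon|z(\gamma)|}\le a\tag{3.3}
$$
when the sum runs over walks with a prescribed first site. By reversal, the same holds for walks with a prescribed last site. In particular, the short walks from $0$ to $x$ have total weight at most $ae^{-\varepsilon|x|}\le CU(x)$.

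Every other walk from $0$ to $x$ splits uniquely into short walks $\gamma^0,\dots,\gamma^m$, with $m\ge1$, separated by steps $y_1,\dots,y_m$ longer than $R$. By Lemma 3.3(a), its weight is
$$
\prod_{i=1}^mf(y_i)\prod_{i=0}^mp_{\ell_i}(\gamma^i),\qquad \ell_i=\sum_{j<i}\ell(\gamma^j).
$$
Since $y_m=x-y_1-\dots-y_{m-1}-\sum_iz(\gamma^i)$, a single application of Lemma 3.1(a) gives
$$
f(y_m)\le C\,U(x-y_1-\dots-y_{m-1})\prod_{i=0}^me^{\varepsilon|z(\gamma^i)|},
$$
with $C$ independent of $m$.

Fix $y_1,\dots,y_{m-1}$ and sum over $\gamma^m,\gamma^{m-1},\dots,\gamma^0$ in this order. The walk $\gamma^m$ ends at $x$, and the first site of each other walk is determined by its predecessors. So (3.3) applies $m+1$ times, and Lemma 3.3(c) yields
$$
G_\Lambda(0,x)\le CU(x)+C\sum_{m\ge1}a^{m+1}f^{*(m-1)}*U(x).
$$
Because $a\|f\|<1$, Lemma 3.2 bounds the series by $CU(x)$. ∎

To identify the constant in (1.3), we use random currents; see Aizenman [2]. Give each pair $e$ that meets $\Lambda$ the coupling $K_e=\beta J_e$. Identify all sites outside $\Lambda$ with a single ghost vertex, and join each $v\in\Lambda$ to the ghost by one more edge, of coupling $h+\zeta_v$.

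A current $n$ assigns nonnegative integers to the edges, finitely many of them nonzero, and has weight $w(n)=\prod_eK_e^{n_e}/n_e!$. Its set of sources $\partial n$ consists of the sites of $\Lambda$ at which the total current is odd. With $Z(S)=\sum_{\partial n=S}w(n)$, the correlation of the spins in $S$ equals $Z(S)/Z(\emptyset)$. In particular, $Z(S)\le Z(\emptyset)$.

Let $\mathbb W_{0x}$ be the measure that gives mass $w(n_1)w(n_2)/Z(\emptyset)^2$ to each pair of currents with $\partial n_1=\{0\}\triangle\{x\}$ and $\partial n_2=\emptyset$. Call an edge open if $n_1+n_2$ is positive on it. By the switching lemma, $G^\zeta_\Lambda(0,x)$ is the $\mathbb W_{0x}$-measure of the event that $0$ is not connected to the ghost. Decomposing this event according to the vertex set $A$ of the cluster of $0$ gives
$$
G^\zeta_\Lambda(0,x)=\sum_{A\subset\Lambda}W_{0x}(A)\,\Xi^\zeta_\Lambda(A)^2.\tag{3.4}
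$$
Here $W_{0x}(A)$ is the total weight $w(n_1)w(n_2)$ of the pairs with the above sources that are supported on edges inside $A$ and whose open edges connect $A$. It vanishes unless $0,x\in A$, and it does not depend on $\Lambda$, $h$ or $\zeta$. The factor $\Xi^\zeta_\Lambda(A)$ is the ratio of the values of $Z(\emptyset)$ without and with the edges meeting $A$. In terms of spins,
$$
\Xi^\zeta_\Lambda(A)=\bigl\langle e^{-H_A-\sum_{v\in A}\zeta_v\sigma_v}\bigr\rangle_\Lambda^\zeta,\qquad H_A=\beta\sum_{\{u,v\}\cap A\ne\emptyset}J_{u-v}\sigma_u\sigma_v+h\sum_{v\in A}\sigma_v.\tag{3.5}
$$
Since $H_A$ is a continuous function of $\sigma$, this expression converges as $\Lambda\uparrow\mathbb Z^d$ to its infinite-volume analogue $\Xi^\zeta(A)$. We omit the superscript when $\zeta=0$.

Every connected graph contains a spanning tree. Ignoring the constraints on the sources, and using $e^{2K}-1\le2Ke^{2K}$, we obtain
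$$
W_{0x}(A)\le e^{\beta\|J\||A|}\sum_{t\ \text{tree on }A}\ \prod_{e\in t}2\beta J_e.\tag{3.6}
$$

Part (a) of the next lemma gains an exponential factor in the volume by comparing two values of the field. A comparison of two temperatures serves the same purpose in [6].

**Lemma 3.5.**

(a) *We have $\Xi^\zeta_\Lambda\le\Xi_\Lambda\le1$. If $h>0$ and $c=(h/2)\tanh(h/2)$, then, displaying the dependence on the field,*
$$
\Xi_{\Lambda,h}(A)\le e^{-c|A|}\,\Xi_{\Lambda,h/2}(A).
$$

(b) *For every $N$, $\sum_{A\ni y,\ |A|\le N}W_{0x}(A)\le C_NT(x,y)$.*

**Proof.** (a) Deleting edges decreases $Z(\emptyset)$, so $\Xi_\Lambda\le1$. The derivative of $\log\Xi^\zeta_\Lambda(A)$ in the field at $v$ equals the magnetization at $v$ without the edges meeting $A$, minus the magnetization with them. By Griffiths' inequalities, it is nonpositive for every $v$, and at most $-\tanh h$ for $v\in A$. Integrating proves both remaining claims.

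(b) A tree containing $0$, $x$ and $y$ has a vertex $z$ that is joined to these three sites by edge-disjoint paths, possibly of length zero. The rest of the tree is built by attaching at most $N$ leaves in succession, and the sum over each new leaf is at most $2\beta\|J\|N$. By (3.6), the sum in (b) is thus at most
$$
C_N\sum_z\sum_{i,j,k<N}J^{*i}(z)J^{*j}(x-z)J^{*k}(y-z).
$$
Finally, $J^{*k}\le C_kU$ for each $k\ge0$. ∎

We next treat the clusters that stay near $0$ and $x$. This is the one-bond computation of [19] and [4], adapted to pairs of currents. Put
$$
G_r^\zeta(x)=\sum_{A\subset D_r(x)}W_{0x}(A)\Xi^\zeta(A)^2,\qquad \chi_r^\zeta=\sum_u\sum_{A\subset B_r}W_{0u}(A)\Xi^\zeta(A)^2.
$$

**Lemma 3.6.** *For fixed $r$ and $\zeta$,*
$$
G_r^\zeta(x)=\beta\chi_r^\zeta\chi_rJ_x+o(U(x)).
$$
*Here $U\in\mathcal L$ suffices in place of $U\in\mathcal S$.*

**Proof.** For $|x|>2r$, the sets that contribute are $A=A_1\cup(x+A_2)$, where $A_1$ and $A_2$ range over the finitely many subsets of $B_r$ that contain $0$. Each edge between the two parts has coupling $O(U(x))$. Pairs of currents carrying two or more units between the parts therefore have total weight $O(U(x)^2)$.

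If exactly one unit crosses, it belongs to $n_1$, because $A_1$ contains one source of $n_1$ and none of $n_2$. Removing this unit leaves a connected pair of currents on each part. Hence
$$
W_{0x}(A)=\sum_{u\in A_1,\,v\in A_2}\beta J_{x+v-u}W_{0u}(A_1)W_{0v}(A_2)+O(U(x)^2).
$$
By (3.1), we may replace $J_{x+v-u}$ by $J_x$ with error $o(U(x))$.

The plus state is translation invariant and extremal, and is therefore mixing; see Georgii [13]. Moreover, $H_A-H_{A_1}-H_{x+A_2}\to0$ uniformly in $\sigma$, and $\sum_{v\in x+A_2}\zeta_v\to0$. It follows from (3.5) that $\Xi^\zeta(A)\to\Xi^\zeta(A_1)\Xi(A_2)$. Summing over $A_1$ and $A_2$ completes the proof. ∎

The results for the Ising model now reduce to the tightness condition
$$
\varepsilon_r:=\sup_{\Lambda,\,x}\frac1{U(x)}\sum_{A\subset\Lambda,\ A\not\subset D_r(x)}W_{0x}(A)\Xi_\Lambda(A)^2\longrightarrow0\qquad(r\to\infty).\tag{3.7}
$$

**Lemma 3.7.** *If (3.7) holds, then $0\le G^\zeta(y,x)\le CU(x-y)$, with $C$ independent of $\zeta$. Moreover, for fixed $\zeta$ and $y$,*
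$$
G^\zeta(y,x)=\beta\chi\,\chi^\zeta(y)J_x+o(U(x)),\qquad\text{where }\ \chi^\zeta(y)=\sum_uG^\zeta(y,u).
$$

**Proof.** By translating $\zeta$ and using (2.1) and (3.1), we may assume that $y=0$. Letting $\Lambda\uparrow\mathbb Z^d$ in (3.4) and using Lemma 3.5(a), we get
$$
0\le G^\zeta(0,x)-G^\zeta_r(x)\le\varepsilon_rU(x).\tag{3.8}
$$
Choose $r$ with $\varepsilon_r\le1$. Then Lemma 3.6 gives $G^\zeta_r\le G_r\le CU$, which proves the first assertion.

Letting $r\to\infty$ in (3.8) shows that $G^\zeta(0,u)=\sum_AW_{0u}(A)\Xi^\zeta(A)^2$, the sum running over all finite sets. Hence $\chi^\zeta_r\uparrow\chi^\zeta(0)<\infty$ and $\chi_r\uparrow\chi<\infty$. Now insert Lemma 3.6 into (3.8), and let first $|x|\to\infty$ and then $r\to\infty$. ∎

The last lemma replaces the field by a surface energy. The comparison with a killed walk follows an idea of [5]; we need it for three points rather than two.

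**Lemma 3.8.** *Let $d\ge2$. Let $\mathbb P$ be a finite measure on configurations of open and closed pairs meeting a box $\Lambda$. Suppose that*
$$
\mathbb P(F_0\text{ closed},\ F_1\text{ open})\le\delta^{|F_0|}\prod_{e\in F_1}2\beta J_e\tag{3.9}
$$
*for every finite set $F_0$ of nearest-neighbour pairs and every finite set $F_1$ of pairs. There is $c_d>0$, depending only on $d$, such that if $\delta(1+\beta\|J\|)\le c_d$, then the cluster $\mathcal C$ of $0$ satisfies*
$$
\mathbb P(x,y\in\mathcal C,\ \mathcal C\subset\Lambda)\le CT(x,y).
$$

**Proof.** Call a finite nonempty set $B\subset\mathbb Z^d$ a droplet if both $B$ and its complement are connected in the nearest-neighbour graph. Let $\partial B$ be its nearest-neighbour edge boundary. The diameter of $B$ is at most $|\partial B|$. By the usual Peierls count, at most $C_d^k$ droplets contain a given site and have $|\partial B|=k$; see Timár [21]. Put $\kappa(z)=e^{-|z|}$ and $\delta'=2e^2C_d\delta$. If $\delta'\le1$, then for all sites $a,b,c$,
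$$
\sum_{B\ni a,b,c}\delta^{|\partial B|}\le\sum_{k\ge\max\{1,|b-a|,|c-a|\}}(C_d\delta)^k\le\delta'\kappa(b-a)\kappa(c-a).\tag{3.10}
$$

Suppose that $\mathcal C\subset\Lambda$. Split the set $\mathcal C$ into its nearest-neighbour components, and add to each one the finite components of its complement. This produces droplets, any two of which are nested or disjoint. Keep the maximal ones, which are disjoint and cover $\mathcal C$.

If $B$ is one of them, then each edge of $\partial B$ joins a site of $B\cap\mathcal C$ to a site outside $\mathcal C$. So these boundaries are pairwise disjoint and consist of closed edges. The open edges of the cluster connect the maximal droplets to one another. Choose a spanning tree of the resulting graph on the droplets.

If $x,y\in\mathcal C$, the smallest subtree containing the droplets of $0$, $x$ and $y$ consists of one central droplet and three legs. Each leg leads from one of these three sites to a site of the central droplet. It passes through $m\ge0$ other droplets, each followed by an open edge.

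Apply (3.9) to each such structure, sum over all structures, and then discard the disjointness constraints. By (3.10) with $c=a$, the legs with $m$ droplets and displacement $z$ have total weight at most $f^{*m}(z)$, where $f=2\beta\delta'\,\kappa*J$. Using (3.10) once more for the central droplet, and writing $S=\sum_{m\ge0}f^{*m}$, we obtain
$$
\mathbb P(x,y\in\mathcal C,\ \mathcal C\subset\Lambda)\le\delta'\sum_{a,b,c}S(a)\,\kappa(b-a)S(x-b)\,\kappa(c-a)S(y-c).
$$
For small $c_d$ we have $\delta'\le1$ and $\|f\|<1$. Also $f\le CU$ by Lemma 3.1(a). Since $f^{*m}\le Cf^{*m}*U$, Lemma 3.2 gives $S\le CU$, and hence $\kappa*S\le CU$. This proves the lemma. ∎

## 4. Proofs

### 4.1. Proof of Theorem 2.1(a)

We verify (3.7) for any $U$ as in Section 3. By Lemma 3.5(a), relation (3.4), and Lemma 3.4 applied with field $h/2$,
$$
\sum_{A\subset\Lambda,\ |A|>N}W_{0x}(A)\Xi_\Lambda(A)^2\le e^{-2cN}G_{\Lambda,h/2}(0,x)\le Ce^{-2cN}U(x).\tag{4.1}
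$$
A set $A\not\subset D_r(x)$ contains a site $y\notin D_r(x)$. By Lemma 3.5(b), the sets of this kind with $|A|\le N$ contribute at most $C_N\sum_{y\notin D_r(x)}T(x,y)$.

Lemma 3.1(c) now gives $\limsup_{r\to\infty}\varepsilon_r\le Ce^{-2cN}$ for every $N$, which is (3.7). When $J\in\mathcal S$, we may take $U=J$ outside a finite set. Lemma 3.7 with $\zeta=0$ and $y=0$ then gives (1.3).

### 4.2. Proof of Theorem 2.1(b)

Lemma 3.3, Lemma 3.5(a) and relation (3.6) use only the summability of $J$. In particular, $\chi\le1/h$, and the left-hand side of (4.1) is at most $e^{-2cN}$. By (3.6), $\sum_{|A|\le N}W_{0x}(A)<\infty$. We may therefore pass to the limit in (3.4) by dominated convergence, obtaining
$$
G(0,x)=\sum_AW_{0x}(A)\Xi(A)^2 .
$$
In particular, $\chi_r\uparrow\chi$.

For $A=\{0,y,x\}$ with $y\notin D_r(x)$, we have $W_{0x}(A)\ge\beta^2J_yJ_{x-y}$. By (3.5), also $\Xi(A)\ge e^{-3(\beta\|J\|+h)}$. Thus, by (1.3) and Lemma 3.6,
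$$
\beta^2e^{-6(\beta\|J\|+h)}\sum_{y\notin D_r(x)}J_yJ_{x-y}\le G(0,x)-G_r(x)=\bigl(\beta(\chi^2-\chi_r^2)+o(1)\bigr)J_x.
$$
Letting $r\to\infty$ proves (2.3) for $J$.

### 4.3. Proof of Theorem 2.2(a)

Take $h=0$ and $\zeta=0$. We first check (3.9) for $\mathbb P=\mathbb W_{0x}$, as in [5]. Let $F_0$ and $F$ be disjoint finite sets of edges. Consider the currents with prescribed sources that vanish on $F_0$ and are positive on $F$.

Subtracting one unit on each edge of $F$ is injective, changes the sources to a fixed set $S$, and divides the weight by at most $\prod_{e\in F}K_e$. Allowing arbitrary even values on $F_0$ then preserves the sources and multiplies the total weight by $\prod_{e\in F_0}\cosh K_e$. Since $Z(S)\le Z(\emptyset)$, the currents under consideration have total weight at most
$$
Z(\emptyset)\prod_{e\in F}K_e\prod_{e\in F_0}(\cosh K_e)^{-1}.
$$
A closed edge vanishes in both currents, and an open edge is positive in at least one of them. This gives (3.9) with $\delta=\max_{|y|=1}(\cosh\beta J_y)^{-2}$.

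Since $\delta$ decays exponentially in $\beta$, there is $\beta_0(d,J)$ beyond which $\delta(1+\beta\|J\|)\le c_d$. Lemma 3.8 then yields
$$
\sum_{A\subset\Lambda,\ A\not\subset D_r(x)}W_{0x}(A)\Xi_\Lambda(A)^2\le C\sum_{y\notin D_r(x)}T(x,y).
$$
By Lemma 3.1(c), condition (3.7) holds for any $U$ as in Section 3. Lemma 3.7 finishes the proof.

### 4.4. Proof of Theorem 2.2(b)

Given all other edges, an edge $e$ is open with probability at most $\beta J_e$ and closed with probability at most $qe^{-\beta J_e}$. Hence $\phi$ satisfies (3.9) with $\delta=q\max_{|y|=1}e^{-\beta J_y}$. For large $\beta$, apply Lemma 3.8 with $U=J$ outside a finite set, and let $\Lambda\uparrow\mathbb Z^d$. This shows that $\chi_{\rm f}<\infty$ and, by Lemma 3.1(c), that
$$
\lim_{r\to\infty}\limsup_{|x|\to\infty}\frac1{J_x}\,\phi\bigl(x\in\mathcal C,\ |\mathcal C|<\infty,\ \mathcal C\not\subset D_r(x)\bigr)=0.\tag{4.2}
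$$

For a finite set $A\ni0$, let $\mathcal N_A$ be the event that all edges meeting $A$ are closed. Let $V(A)$ be the sum of $\prod_{e\in\Gamma}(e^{\beta J_e}-1)$ over the connected graphs $\Gamma$ with vertex set $A$. Closing the edges of such a graph creates $|A|-1$ additional clusters, so
$$
\phi(\mathcal C=A)=q^{1-|A|}V(A)\,\phi(\mathcal N_A).
$$
This identity holds in finite volume. It passes to the limit because the probability of an open edge of length greater than $R$ at $A$ tends to zero as $R\to\infty$, uniformly in the volume.

Write $A=A_1\cup(x+A_2)$ as in the proof of Lemma 3.6. Graphs with two or more edges between the parts contribute $O(J_x^2)$, and therefore
$$
V(A)\sim\beta J_x\,|A_1|\,|A_2|\,V(A_1)V(A_2).
$$
The free and wired measures are mixing. This follows from the FKG inequality and the comparison of boundary conditions, exactly as in [14], Corollary 4.23. Thus $\phi(\mathcal N_A)\to\phi(\mathcal N_{A_1})\phi(\mathcal N_{A_2})$. Summing over $A_1$ and $A_2$, we obtain
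$$
\phi\bigl(x\in\mathcal C,\ \mathcal C\subset D_r(x)\bigr)\sim\frac\beta qJ_x\Bigl(\sum_{A\subset B_r}|A|\,\phi(\mathcal C=A)\Bigr)^2.
$$
The sum in parentheses increases to $\chi_{\rm f}$ as $r\to\infty$. Together with (4.2), this proves (2.5).

### 4.5. Proof of Corollary 2.1

Let $U$ be $J+\eta$, raised at finitely many points so as to be strictly positive. Then $U\in\mathcal S$. Both $2J+\eta$ and $J+2\eta$ are long-tailed and of the same order as $U$. Taking linear combinations, we get
$$
J_{x+y}-J_x=o(U(x)),\qquad \eta_{x+y}-\eta_x=o(U(x));\tag{4.3}
$$
compare Lemma 3.2 of [18]. So (3.1) holds. By Sections 4.1 and 4.3, condition (3.7) holds in both regimes, and Lemma 3.7 applies.

Differentiating in the strength of the additional field gives
$$
\langle\sigma_x\rangle^\eta-\langle\sigma_x\rangle=\int_0^1I_\lambda(x)\,d\lambda,\qquad I_\lambda(x)=\sum_y\eta_yG^{\lambda\eta}(y,x).
$$
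By Lemma 3.7, $I_\lambda\le CU*U\le CU$ uniformly in $\lambda$. Summing over $x$, we find
$$
M=\int_0^1M_\lambda\,d\lambda,\qquad M_\lambda=\sum_y\eta_y\chi^{\lambda\eta}(y).
$$
The numbers $M_\lambda$ are uniformly bounded. They are positive because $G^{\lambda\eta}(y,y)>0$.

Fix $\lambda$ and $r$, and split $I_\lambda(x)$ into three parts. By Lemma 3.7, the sites $y\in B_r$ contribute
$$
\beta\chi J_x\sum_{y\in B_r}\eta_y\chi^{\lambda\eta}(y)+o(U(x)).
$$
By mixing, $G^{\lambda\eta}(x+w,x)\to G(0,w)$ for each fixed $w$. In view of (4.3), the sites $y\in x+B_r$ thus contribute
$$
\eta_x\sum_{w\in B_r}G(0,w)+o(U(x)).
$$
The remaining sites contribute at most $C\sum_{y\notin D_r(x)}U(y)U(x-y)$. Letting $r\to\infty$ and using Lemma 3.1(b), we arrive at
$$
I_\lambda(x)=\chi\eta_x+\beta\chi M_\lambda J_x+o(U(x)).
$$
The error is at most $CU(x)$ uniformly in $\lambda$, so we may integrate by dominated convergence. Since $\chi>0$, $M>0$ and $U=J+\eta$ outside a finite set, relation (2.6) follows.
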